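\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\Ch}{\mathrm{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[]{The P\'olya-Szeg\H{o} Inequality on vertex-transitive graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A labelling of the vertices of an infinite graph defines a rearrangement $f \mapsto f^*$. Gupta and Steinerberger found labellings of the lattice with $\|\nabla f^*\|_p \leq C \|\nabla f\|_p$. We study this inequality on arbitrary vertex-transitive graphs. For $p<\infty$, such a labelling exists whenever the $L^p$ isoperimetric profile is comparable to the $p$-th power of the $L^1$ profile. This condition is necessary and sufficient for the energy of some rearrangement to be given, up to constants, by a one-dimensional radial formula. On polycyclic, solvable Baumslag-Solitar and lamplighter groups, one labelling works for all $1 \leq p<\infty$, whereas no amenable transitive graph of exponential growth has one for $p=\infty$. Some hypothesis is needed: we construct an amenable group on which the inequality fails for every labelling and every $p>1$.
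\end{abstract}

\maketitle

\section{Introduction}
\subsection{Rearrangements.}
Passing from a function on Euclidean space to its symmetric decreasing rearrangement does not increase the $L^p$ norm of the gradient. This inequality of P\'olya and Szeg\H{o} reduces many variational problems to problems in one variable, see \cite{baernstein, ps}. A graph has no canonical ball of each cardinality, so one first has to choose the order in which its vertices are filled.

In what follows $G=(V,E)$ is an infinite connected graph with degrees at most $d$. For an edge $e=xy$ we write $|\nabla f(e)| = |f(x)-f(y)|$, and $\|\nabla f\|_p$ is the $\ell^p(E)$ norm of this quantity. A function \emph{vanishes at infinity} if $\{|f|>t\}$ is finite for all $t>0$. We then denote by $f_c(n)$ the $n$-th largest value of $|f|$.

\begin{definition}
A \emph{labelling} is a bijection $\eta:\N \to V$. The associated \emph{rearrangement} is given by $f^*(\eta(n)) = f_c(n)$. The labelling \emph{satisfies $(\PS_p)$} if there is $C<\infty$ such that
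\begin{equation}\tag{$\PS_p$}
\|\nabla f^*\|_p \leq C\, \|\nabla f\|_p \qquad \text{for all $f$ vanishing at infinity.}
\end{equation}
\end{definition}

On regular trees one can achieve $C=1$, by work of Pruss \cite{pruss}, Hajaiej \cite{hajaiej} and Steinerberger \cite{stein}. Hajaiej, Han and Hua \cite{hhh} showed that this is impossible on $\Z^2$ for $p=2$. The following result shows that only a constant is lost there.

\begin{theorem}[Gupta, Steinerberger \cite{gs}]
Every labelling of $\Z^k$ by increasing $\ell^1$ norm satisfies $(\PS_p)$ for all $1 \leq p \leq \infty$. The Wang-Wang labelling of $\Z^2$ does so with $C=2^{1/p}$.
\end{theorem}

The proof compares the lattice with a tree built from its isoperimetric numbers, and it starts from a good labelling that is explicitly known. The question raised in \cite{gs} is how far rearrangement extends to more general graphs. A natural class for this question is that of the \emph{transitive graphs}, by which we always mean infinite, connected, locally finite, vertex-transitive graphs. It includes the Cayley graphs of all infinite finitely generated groups.

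\begin{quote}
\textbf{Problem.} Let $1 \leq p \leq \infty$. Which transitive graphs have a labelling that satisfies $(\PS_p)$?
\end{quote}

The closest earlier work is that of Mukherjee \cite{muk}, who obtains $(\PS_1)$ for elementary amenable groups, wreath products, branch groups and several other classes. For $p=1$ the coarea formula reduces the problem to finding nested sets with small boundary. For $p>1$ one must also control how far apart the labels of adjacent vertices are. We are not aware of an earlier result for $p>1$ on any amenable transitive graph of superpolynomial growth.

\subsection{The main result.}
Let $\partial A$ be the set of edges leaving $A$, and put
$$ I(n) = \min\left\{ |\partial A| : n \leq |A| < \infty \right\}, \qquad r_0 = 1, \qquad r_{k+1} = r_k + I(r_k).$$
Think of $r_k$ as the volume of a ball of radius $k$, and of $I(r_k)$ as its surface area, in a rotationally symmetric model of $G$. The \emph{radial energy} of $f$ is
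$$ \Rad_p(f) = \sum_{k \geq 0} I(r_k) \big( f_c(r_k) - f_c(r_{k+1}) \big)^p.$$
It depends only on the distribution of $f$, and it plays the role of the comparison tree of \cite{gs}. On every graph $\Rad_p(f) \leq (2d)^p \|\nabla f\|_p^p$, see Lemma \ref{lem:comp}. We also use the $L^p$ isoperimetric profile
$$ \Lambda_p(n) = \inf\left\{ \|\nabla f\|_p^p \,/\, \|f\|_p^p : 1 \leq |\supp f| \leq n \right\}, \qquad n \in [1,\infty).$$
By the coarea formula, $\Lambda_1(n)$ is the least value of $|\partial A|/|A|$ with $1 \leq |A| \leq n$. Cheeger's inequality bounds $\Lambda_p$ from below by a multiple of $\Lambda_1^p$. Our hypothesis is that this bound has the right order:
\begin{equation}\tag{$\Ch_p$}
\sup_{n \geq 1} \ \Lambda_p(n)/\Lambda_1(n)^p < \infty.
\end{equation}

\begin{theorem}\label{thm:main}
Let $G$ be a transitive graph and $1 \leq p<\infty$. The following are equivalent.
\begin{enumerate}
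\item $G$ satisfies $(\Ch_p)$.
\item There are a labelling and a constant $C$ such that $\|\nabla f^*\|_p^p \leq C\,\Rad_p(f)$ for all $f$ vanishing at infinity.
\end{enumerate}
When they hold, there is one labelling that satisfies $(\PS_q)$ for all $1 \leq q \leq p$.
\end{theorem}

Thus $(\Ch_p)$ describes exactly when the Euclidean picture survives up to constants: the least energy among all arrangements of a given list of values is given by a radial formula, and one order of the vertices realizes it for every list. No algebraic structure and no knowledge of isoperimetric sets is assumed.

The condition $(\Ch_1)$ is empty, so the theorem includes $(\PS_1)$ for all transitive graphs. For the groups constructed by Brieussel and Zheng \cite[Theorem 1.1]{bz}, whose profiles can be prescribed almost arbitrarily, $(\Ch_2)$ holds and we obtain $(\PS_2)$.

Many groups satisfy a Lipschitz version of the hypothesis, closely related to the F{\o}lner couples of \cite{cgp}. We say that $G$ satisfies $(\Ch_\infty)$ if there are $c,C>0$ such that for every $n$ some nonzero $\psi:V \to [0,1]$ has
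$$ |\supp \psi| \leq n, \qquad |\{\psi = 1\}| \geq c\,|\supp \psi|, \qquad \|\nabla \psi\|_\infty \leq C \Lambda_1(n).$$

\begin{theorem}\label{thm:all}
A transitive graph satisfying $(\Ch_\infty)$ has a single labelling that satisfies $(\PS_p)$ for all $1 \leq p<\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Such a labelling exists on every Cayley graph of an infinite polycyclic group, of a Baumslag-Solitar group $BS(1,k)$, and of a lamplighter group $F \wr \Z^k$ with $F$ finite.
\end{corollary}

\subsection{The endpoint $p=\infty$.}
Recall that $G$ is \emph{amenable} if $\Lambda_1(n) \to 0$.

\begin{theorem}\label{thm:inf}
Let $G$ be a transitive graph.
\begin{enumerate}
\item If $G$ is non-amenable or has polynomial growth, then one labelling satisfies $(\PS_p)$ for all $1 \leq p \leq \infty$, with a constant independent of $p$.
\item If $G$ is amenable and has exponential growth, then no labelling satisfies $(\PS_\infty)$.
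\end{enumerate}
\end{theorem}

The abstract criterion of \cite{gs} yields $(\PS_p)$ for all $1 \leq p \leq \infty$ at once. By the second part, it cannot be met on any group of exponential growth in Corollary \ref{cor}.

\subsection{A group without rearrangements.}
One could hope that homogeneity alone suffices for finite $p$. It does not.

\begin{theorem}\label{thm:counter}
There is a finitely generated amenable group on whose Cayley graph no labelling satisfies $(\PS_p)$ for any $1<p \leq \infty$.
\end{theorem}

Hence $p=1$ is the only exponent for which the answer to the Problem is `all of them'. The group necessarily violates $(\Ch_p)$ for $p>1$, a condition whose general validity for $p=2$ was asked about by Coulhon \cite{coulhon}. A violation of $(\Ch_p)$ by itself only rules out the comparison with $\Rad_p$. To rule out $(\PS_p)$, we make the near-minimizers for $\Lambda_1$ and for $\Lambda_p$ incompatible with each other.

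We do not characterize $(\PS_p)$ among the graphs that violate $(\Ch_p)$, and we leave open the case of $p=\infty$ and intermediate growth. We also say nothing about optimal constants, on $\Z^2$ or elsewhere.

\subsection{Structure of the paper.}
Most of the work goes into Theorem \ref{thm:main} for amenable graphs of superpolynomial growth.
\begin{enumerate}
\item \S \ref{sec:layers} reduces the inequality to finding a decomposition of $V$ into thin layers, and finds one in the two easy cases.
\item \S \ref{sec:profile} shows that $\Lambda_1$ decays more slowly than any power, uniformly over all pairs of scales.
\item \S \ref{sec:thin} is the core of the argument. A near-minimizer for $\Lambda_p$ has thin levels on average. A random perturbation at many smaller scales makes \emph{all} of its levels thin.
\item \S \ref{sec:main} joins these functions together and proves Theorems \ref{thm:main} and \ref{thm:all} and Corollary \ref{cor}.
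\item \S \ref{sec:inf} and \S \ref{sec:counter} prove Theorems \ref{thm:inf} and \ref{thm:counter}.
\end{enumerate}
Since $|\nabla |f|| \leq |\nabla f|$, we may always assume $f \geq 0$. Constants implied by $\lesssim$ and $\asymp$ may depend on $G$ and on the exponent, but never on a scale or a function. An edge \emph{touches} a set if it has an endpoint in it. Images of a set or function under automorphisms are called \emph{translates}. In a transitive graph, finite sets have arbitrarily many translates at arbitrarily large mutual distance; we call these \emph{distant} translates.

\section{Layers and the Radial Energy}\label{sec:layers}

\subsection{Comparison.}
The first lemma is a variant of the Comparison Lemma of \cite{gs}. It and the next one do not require transitivity.

\begin{lemma}\label{lem:comp}
For $1 \leq p<\infty$ we have $\Rad_p(f) \leq (2d)^p \|\nabla f\|_p^p$.
\end{lemma}

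\begin{proof}
Let $f_k$ be $f$ truncated to the range $[f_c(r_{k+1}), f_c(r_k)]$, and let $\delta$ be the length of this range. For $s$ in its interior, $\{f>s\}$ is finite and has at least $r_k$ elements. Hence $\|\nabla f_k\|_1 \geq I(r_k)\delta$.

Fewer than $I(r_k)$ vertices take a value in the interior, and every edge with $0<|\nabla f_k|<\delta$ touches one of them. The edges with $|\nabla f_k|<\delta/(2d)$ therefore contribute at most $I(r_k)\delta/2$ to $\|\nabla f_k\|_1$. The other edges give
$$\|\nabla f_k\|_p^p \geq \Big(\frac{\delta}{2d}\Big)^{p-1} \frac{I(r_k)\delta}{2}.$$
Now sum over $k$ and use $\sum_k |\nabla f_k|^p \leq |\nabla f|^p$.
\end{proof}

\subsection{Main Lemma.}
Suppose that $V$ is partitioned into finite, possibly empty, \emph{layers} $V_1, V_2, \dots$, and put $n_l = 1+|V_1|+\dots+|V_{l-1}|$. An edge between $V_i$ and $V_j$ with $i \leq j$ \emph{spans} the indices $l$ with $i \leq l \leq j$. Given weights $w_l>0$, let $w(e)$ be the sum of $w_l$ over the indices spanned by $e$.

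\begin{lemma}[Layer Lemma]\label{lem:layer}
Let $1 \leq p<\infty$ and $K \geq 1$. Assume that for all $l$
\begin{equation}\label{eq:layer}
\#\{e \text{ spanning } l\} \leq K I(n_l), \qquad \sum_{e \text{ spanning } l} \Big(\frac{w(e)}{w_l}\Big)^{p-1} \leq K^p I(n_l).
\end{equation}
Then every labelling that runs through the layers in order satisfies
$$ \|\nabla f^*\|_p^p \leq (4dK^2)^p\, \Rad_p(f) \leq (8d^2K^2)^p\, \|\nabla f\|_p^p.$$
\end{lemma}

\begin{proof}
Put $\delta_l = f_c(n_l)-f_c(n_{l+1})$. With sums running over the indices spanned by $e$, Jensen's inequality gives
$$ |\nabla f^*(e)|^p \leq \Big(\sum_l \delta_l\Big)^p \leq \sum_l \Big(\frac{w(e)}{w_l}\Big)^{p-1} \delta_l^p.$$
Consequently $\|\nabla f^*\|_p^p \leq K^p \sum_l I(n_l)\delta_l^p$.

Write $\delta_l = \sum_k \delta_{l,k}$, where $\delta_{l,k}$ is the drop of $f_c$ across $[n_l,n_{l+1}] \cap [r_k,r_{k+1}]$. Each vertex of $V_l$ lies on an edge spanning $l$, so $n_{l+1}-n_l \leq 2KI(n_l)$. Moreover $r_{k+1}-r_k \geq I(n_l)$ whenever $r_k \geq n_l$. Thus, for fixed $l$, at most $2K+2 \leq 4K$ of the $\delta_{l,k}$ are nonzero.

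If $\delta_{l,k} \neq 0$, then $I(n_l) \leq I(r_{k+1}) \leq (d+1)I(r_k)$. The last inequality follows by adding $I(r_k)$ vertices to a set attaining $I(r_k)$. Therefore
$$ \sum_l I(n_l)\delta_l^p \leq (d+1)(4K)^{p-1} \sum_k I(r_k) \sum_l \delta_{l,k}^p \leq (d+1)(4K)^{p-1}\Rad_p(f).$$
Lemma \ref{lem:comp} completes the proof.
\end{proof}

\subsection{Two easy cases.}

\begin{lemma}\label{lem:easy}
If the transitive graph $G$ is non-amenable or has polynomial growth, then there are layers and a constant $K$ such that \eqref{eq:layer} holds with $w_l \equiv 1$ for all $1 \leq p<\infty$.
\end{lemma}

\begin{proof}
It suffices that each edge spans boundedly many indices and that $\lesssim I(n_l)$ edges span $l$.

If $G$ is non-amenable, then $I(n) \gtrsim n$. Label the vertices by breadth-first search, so that the neighbors of $\eta(n)$ have labels at most $dn+1$. The layers $V_l = \{\eta(n): 2^{l-1} \leq n<2^l\}$ have both properties.

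Now let $G$ have polynomial growth. By Trofimov's theorem \cite{trofimov} (see \cite[Theorem 1.1]{tt}) there is a quasi-isometry $\pi$ from $G$ to a finitely generated torsion-free nilpotent group $N$. For some integer $D \geq 1$, balls of radius $r \geq 1$ in $N$ and in $G$ have $\asymp r^D$ elements \cite{bass}, and $I(n) \gtrsim n^{1-1/D}$ by \cite{csc, sc}.

Choose a homomorphism $u:N \to \Z$ and an element $s$ with $u(s)=1$. Let $|\cdot|$ be the word length for a finite generating set containing $s$, and put
$$\rho(x) = |x|+2|u(x)|.$$
This function is Lipschitz. We have $\rho(xs) > \rho(x)$ if $u(x) \geq 0$, and $\rho(xs^{-1}) > \rho(x)$ if $u(x) \leq 0$. So every coset $x\langle s\rangle$ meets $\{\rho = r\}$ at most twice. The points $xs^j$ with $\rho(x)=r$ and $0 \leq j \leq r$ thus lie in the ball of radius $2r$ and cover no point more than twice. It follows that $|\{\rho=r\}| \lesssim (r+1)^{D-1}$.

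Take $V_l = \{\rho \circ \pi = l-1\}$. Since $\pi$ is Lipschitz and has fibers of bounded size, each edge spans boundedly many indices, $\lesssim l^{D-1}$ edges span $l$, and $n_l \gtrsim l^D$.
\end{proof}

\section{The Isoperimetric Profile of a Transitive Graph}\label{sec:profile}
In this section and the next, $G$ is an amenable transitive graph of degree $d$ that does not have polynomial growth. We abbreviate $\epsilon(n) = \Lambda_1(n)$. This function is non-increasing, and $\epsilon(1)=d$.

Amenability implies that the locally compact group $\Gamma = \operatorname{Aut}(G)$ is unimodular \cite{sw}. We normalize its Haar measure so that $\{\gamma: \gamma y = x\}$ has measure $1$ for all $x,y \in V$. For $\gamma u = u \circ \gamma^{-1}$ and $u \geq 0$ this gives
\begin{equation}\label{eq:haar}
\int_\Gamma (\gamma u)(x)\, d\gamma = \sum_{y \in V} u(y), \qquad \int_\Gamma |\nabla(\gamma u)(e)|^p\, d\gamma \leq 2\|\nabla u\|_p^p.
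\end{equation}
The second formula is the first one applied to $y \mapsto \sum_{e \ni y}|\nabla u(e)|^p$. We will also use the mass transport principle: $\sum_y T(x,y) = \sum_y T(y,x)$ for every $\Gamma$-invariant $T \geq 0$, see \cite[Chapter 8]{lp}.

For a finite nonempty set $A$, a \emph{random translate of $A$ through $x$} is a set $\gamma A$, where $\gamma$ has law $|A|^{-1}\one_{x \in \gamma A}\,d\gamma$. Let $\kappa_A(x,y)$ be the probability that it contains $y$. This kernel is symmetric and invariant, $1-\kappa_A$ is a pseudometric, and \eqref{eq:haar} gives
\begin{equation}\label{eq:kappa}
\sum_{y \in V} \kappa_A(x,y) = |A|, \qquad \sum_{y \sim x} \big(1-\kappa_A(x,y)\big) = \frac{|\partial A|}{|A|}.
\end{equation}

The next lemma is a regularity statement of the kind conjectured by Hutchcroft \cite{hutch}. Averaging over translates was used for related purposes in \cite{fgm, muk}. The deep input is the following consequence of the structure theory of approximate groups \cite{bgt}, due to Tessera and Tointon \cite[Corollary 2.4]{tt}. \emph{For every $D$ there is $N_0$ such that a transitive graph whose ball volumes satisfy $\beta(N) \leq N^D \beta(1)$ for some $N \geq N_0$ has polynomial growth.}

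\begin{lemma}\label{lem:slow}
For every $\alpha>0$ there is $C_\alpha$ such that
$$ \epsilon(m) \leq C_\alpha \left(\frac{n}{m}\right)^{\alpha} \epsilon(n) \qquad \text{for all } 1 \leq m \leq n.$$
In particular $m\epsilon(m) \lesssim I(n)$ for $1 \leq m \leq n$.
\end{lemma}

\begin{proof}
Fix $D \geq 1+3/\alpha$ and an integer $N \geq \max(N_0,9)$ so large that $(1-\frac{1}{2N})^{N^2-1} \leq N^{-D}$. Suppose that $\epsilon(n) \leq 1/(2N)$. Let $A$ attain $\epsilon(n)$, and write $\kappa = \kappa_A$.

Join distinct vertices $x,y$ whenever $1-\kappa(x,y) \leq 1/(2N)$. By \eqref{eq:kappa} the resulting graph is locally finite and contains $G$. It is therefore a transitive graph that does not have polynomial growth. Its ball of radius $N$ around a vertex $o$ lies in $\{y: \kappa(o,y) \geq 1/2\}$, so $\beta(N) \leq 2n$. The theorem just quoted gives $\beta(1) \leq 2nN^{-D}$.

Let $B$ be the intersection of $s=N^2$ independent random translates of $A$ through $o$. Then
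$$ \E|B| = \sum_y \kappa(o,y)^{s} \leq \beta(1) + \Big(1-\frac{1}{2N}\Big)^{s-1} n \leq 3nN^{-D}.$$
Apply mass transport to
$$ T(x,y) = \int_{\Gamma^s} \one_{x,y \in B}\, \frac{\#\{e \in \partial B: y \in e\}}{|B|}\, d\gamma_1 \cdots d\gamma_s, \qquad B = \bigcap_i \gamma_i A.$$
It shows that $\E(|\partial B|/|B|)$ is the expected number of edges of $\partial B$ at $o$. By \eqref{eq:kappa} this is at most $s\epsilon(n)$. Markov's inequality yields a realization with $1 \leq |B| \leq 9nN^{-D}$ and $|\partial B|/|B| \leq 3N^2\epsilon(n)$. With $Q = N^{D-1}$, we have shown
$$ \epsilon(n) \leq \frac{1}{2N} \quad \Longrightarrow \quad n \geq Q \ \text{ and } \ \epsilon(n/Q) \leq N^3 \epsilon(n) \leq Q^\alpha \epsilon(n).$$
Iterate this until the scale drops below $m$ or $\epsilon$ exceeds $1/(2N)$. In the latter case use $\epsilon(m) \leq d$. The claim follows with $C_\alpha = \max(Q^\alpha, 2Nd)$.

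Finally, a set of size $k \geq n \geq m$ has at least $k\epsilon(k) \gtrsim m\epsilon(m)$ boundary edges.
\end{proof}

\section{Functions with Thin Levels}\label{sec:thin}
We keep the assumptions of \S \ref{sec:profile}, fix $1 \leq p<\infty$, and assume $(\Ch_p)$. An edge $xy$ \emph{meets} an interval $J$ \emph{under} $g$ if some point of $J$ lies in the closed interval with endpoints $g(x)$ and $g(y)$. Our goal is the following statement.

\begin{lemma}[Thin levels]\label{lem:thin}
For every $n \geq 1$ there is a finitely supported $g:V \to [0,1]$ with $|\{g>1/2\}| \gtrsim n$ such that, for every interval $J \subset (0,\infty)$ of length at most $\epsilon(n)$,
\begin{equation}\label{eq:thin}
\sum_{e \text{ meeting } J \text{ under } g} \Big(1+\frac{|\nabla g(e)|}{\epsilon(n)}\Big)^{p-1} \lesssim n\epsilon(n).
\end{equation}
Under $(\Ch_\infty)$ the function $g$ can be chosen so that \eqref{eq:thin} holds for all finite $p$, with constants depending on $p$.
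\end{lemma}

\subsection{Bumps whose energy does not concentrate.}
The first step combines the usual truncation argument \cite{bcls} with a comparison in the spirit of Caccioppoli's inequality.

\begin{lemma}\label{lem:bump}
There are $c>0$ and, for all real $m \geq 1$, functions $\psi_m:V \to [0,1]$ with support $A_m$ such that $|A_m| \leq m$, $|\{\psi_m=1\}| \geq cm$, and
\begin{equation}\label{eq:cacc}
\sum_{e \text{ touching } \gamma A_{m'}} |\nabla \psi_m(e)|^p \lesssim m' \epsilon(m')^p \qquad \text{for all } m,m' \geq 1,\ \gamma \in \Gamma.
\end{equation}
In particular $\|\nabla \psi_m\|_p^p \lesssim m\epsilon(m)^p$. Under $(\Ch_\infty)$ there are such functions for $p=1$ which also satisfy $\|\nabla \psi_m\|_\infty \lesssim \epsilon(m)$.
\end{lemma}

\begin{proof}
By $(\Ch_p)$ there is a nonzero $f \geq 0$ with $|\supp f| \leq m$ and $\|\nabla f\|_p^p \lesssim \epsilon(m)^p\|f\|_p^p$. For $k \in \Z$ let $U_k = \{f>2^k\}$ and $\chi_k = \min(1,(2^{-k}f-1)_+)$. Then
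$$ \sum_k 2^{kp}\Big( \frac{\|\nabla \chi_k\|_p^p}{\epsilon(m)^p} + |U_k| \Big) \lesssim \|f\|_p^p \lesssim \sum_k 2^{kp}|U_{k+1}|.$$
So for some $k$ the set $U_{k+1}$ is nonempty and the bracket is $\lesssim |U_{k+1}|$. Add up $\lfloor m/|U_k|\rfloor$ distant translates of this $\chi_k$. We obtain $\chi:V \to [0,1]$ with support $U$ such that
$$ |U| \leq m, \qquad |\{\chi=1\}| \geq c_1 m, \qquad \|\nabla \chi\|_p^p \leq C_1 m\epsilon(m)^p.$$

Put $\mu = 2C_1\epsilon(m)^p/c_1$. Let $v_m$ minimize $\|\nabla v\|_p^p - \mu\|v\|_1$ among the functions $v:V \to [0,1]$ that vanish outside $U$. Comparison with $\chi$ shows that the minimum is at most $-\mu c_1m/2$. Hence $\|\nabla v_m\|_p^p \leq \mu m$ and $\|v_m\|_1 \geq c_1m/2$. The latter gives $|\{v_m \geq c_1/4\}| \geq c_1m/4$. Define
$$ h_m = \min(1, 8v_m/c_1), \qquad \psi_m = \min\big(1,(8v_m/c_1-1)_+\big).$$
The size conditions hold, $h_m=1$ on $A_m$, and both functions have energy $\lesssim m\epsilon(m)^p$. By Lemma \ref{lem:slow} this proves \eqref{eq:cacc} for $m' \geq m$.

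For $m'<m$ put $h = \gamma h_{m'}$ and use the competitor $v = \min(v_m,1-h)$. On edges touching $\{h=1\}$ we have $|\nabla v| \leq |\nabla h|$. On all other edges $|\nabla v|^p \leq |\nabla v_m|^p+|\nabla h|^p$. Also $\|v_m\|_1-\|v\|_1 \leq |\supp h| \leq m'$. Minimality of $v_m$ therefore gives
$$ \sum_{e \text{ touching } \{h=1\}} |\nabla v_m(e)|^p \leq \|\nabla h\|_p^p + \mu m' \lesssim m'\epsilon(m')^p.$$
This implies \eqref{eq:cacc}.

Under $(\Ch_\infty)$ let $\psi_m$ be a sum of distant translates of the function provided by that condition. For $p=1$ the left side of \eqref{eq:cacc} is then $\lesssim \min(m,m')\epsilon(m) \lesssim m'\epsilon(m')$.
\end{proof}

\subsection{A random field.}
Let $\lambda$ be a large constant. For $m \geq 1$ take a Poisson process $\{(\gamma_i,u_i)\}$ on $\Gamma \times [0,1]$ with intensity $\lambda|A_m|^{-1}d\gamma\,du$. Define
$$ \phi(x) = \max_i\, u_i\, (\gamma_i\psi_m)(x) \in [0,1].$$
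The number of $i$ with $x \in \gamma_iA_m$ is Poisson with mean $\lambda$, and $\phi(x)=0$ if there are none. Note that
\begin{equation}\label{eq:grad}
|\nabla \phi(e)| \leq \max_i |\nabla(\gamma_i\psi_m)(e)|.
\end{equation}

\begin{lemma}\label{lem:field}
One can fix $\lambda$ and $\xi_0$, independently of $m$, so that for all $x,y \in V$ and $|\xi| \geq \xi_0$
$$ \big|\E\, e^{i\xi(\phi(x)-\phi(y))}\big| \leq 2^{-17} + 4\lambda\,\kappa_{A_m}(x,y).$$
\end{lemma}

\begin{proof}
By \eqref{eq:haar}, for $t \geq 0$,
$$ \mathbb{P}(\phi(x) \leq t) = \exp\Big( -\frac{\lambda}{|A_m|}\sum_{z \in A_m} \big(1-t/\psi_m(z)\big)_+ \Big).$$
At $t=1/2$ this is at most $e^{-c\lambda/2}$. On $(1/2,1]$ the law of $\phi(x)$ has a density. It is the product of a non-decreasing function with values in $[0,1]$ and a non-increasing function with values in $[0,2\lambda]$. Integration by parts gives
$$|\E\, e^{i\xi\phi(x)}| \leq e^{-c\lambda/2}+8\lambda/|\xi|.$$
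We choose $\lambda$ and then $\xi_0$ so that this is at most $2^{-17}$.

Now recompute $\phi(y)$ after replacing the points with $x,y \in \gamma_iA_m$ by an independent copy of them. The new variable is independent of $\phi(x)$. It differs from $\phi(y)$ with probability at most $2\lambda\kappa_{A_m}(x,y)$, and the claim follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:thin}.}
We perturb $\psi_n$ by such fields and estimate the Fourier transform of the resulting distribution of values. This is modeled on Berman's method for local times \cite{berman}. The additional difficulty is that each edge is weighted by the random gradient itself.

\medskip
\noindent\emph{Step 1: the perturbation.}
Write $\epsilon = \epsilon(n)$ and $W = n\epsilon^p$. Put $m_j = 2^{-32j}n$, and let $j_{\max}$ be the largest integer $j \geq 0$ with $m_j \geq 1$. Lemma \ref{lem:slow} with $\alpha = 1/(64p)$ gives, for $0 \leq j \leq j_{\max}$,
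\begin{equation}\label{eq:scales}
\epsilon(m_j)^p \lesssim 2^{j/2}\epsilon^p, \qquad m_j\epsilon(m_j)^p \lesssim 2^{-16j}W, \qquad \frac{1}{\epsilon} \lesssim n^{1/16} \lesssim 4^{j_{\max}}.
\end{equation}
Let $\phi_j$, $1 \leq j \leq j_{\max}$, be independent fields at the scales $m_j$, and set
$$ F = \psi_n + \sum_{j=1}^{j_{\max}} 4^{-j}\phi_j, \qquad g = (F-1/3)_+.$$
Then $0 \leq g \leq 1$, $g$ vanishes outside $A_n$, and $g \geq 2/3$ on $\{\psi_n=1\}$.

Let $E_n$ be the set of edges touching $A_n$, and fix an endpoint $x_e$ of each $e \in E_n$. An edge that meets $J \subset (0,\infty)$ under $g$ belongs to $E_n$ and meets $J+1/3$ under $F$. Also $|\nabla g| \leq |\nabla F|$. Define
$$ L_0(e) = 2(\epsilon+|\nabla \psi_n(e)|), \qquad L_l(e) = 2^{1-l}|\nabla \phi_l(e)| \quad (1 \leq l \leq j_{\max}),$$
so that $\epsilon+|\nabla F(e)| \leq \max_l L_l(e)$. For any $t \in J+1/3$, the left side of \eqref{eq:thin} is thus at most $\epsilon^{1-p}\sum_l X_l(t)$, where
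$$ X_l(t) = \sum_{e \in E_n:\ L_l(e) \geq \epsilon} L_l(e)^{p-1}\, \one_{|F(x_e)-t| \leq L_l(e)}.$$
We will prove
\begin{equation}\label{eq:goal}
\E \sup_t X_l(t) \lesssim 2^{-l/2}W.
\end{equation}
After summing over $l$, this shows that some realization satisfies \eqref{eq:thin} for all $J$.

\medskip
\noindent\emph{Step 2: the weights are spread out.}
Write $\kappa_j = \kappa_{A_{m_j}}$ for $j \geq 1$ and $\kappa_0 \equiv 1$. We claim that for $0 \leq j,l \leq j_{\max}$
\begin{equation}\label{eq:spread}
\E \sum_{e,e' \in E_n} L_l(e)^pL_l(e')^p\, \kappa_j(x_e,x_{e'}) \lesssim 2^{-l}\,2^{-16j}\,W^2.
\end{equation}
For $j \geq 1$, the function $\kappa_j(x,\cdot)$ is an average of indicators of translates of $A_{m_j}$. So \eqref{eq:cacc} and \eqref{eq:scales} give, for all $x$, $m$ and $\gamma$,
\begin{equation}\label{eq:two}
\sum_{e' \in E_n} \big(\epsilon^p + |\nabla(\gamma\psi_m)(e')|^p\big)\, \kappa_j(x,x_{e'}) \lesssim 2^{-16j}W.
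\end{equation}
The same holds for $j=0$, by \eqref{eq:cacc} with $m'=n$. This already proves \eqref{eq:spread} for $l=0$.

Let $l \geq 1$ and $m=m_l$. Put $S(e) = \sum_i |\nabla(\gamma_i\psi_m)(e)|^p$, summed over the Poisson process that defines $\phi_l$. By \eqref{eq:grad} we have $L_l(e)^p \leq 2^{1-l}S(e)$. By \eqref{eq:haar} and \eqref{eq:scales} we have $\E S(e) \lesssim \epsilon(m)^p \lesssim 2^{l/2}\epsilon^p$. The second moment formula for Poisson sums reads
$$ \E\, S(e)S(e') = \E S(e)\, \E S(e') + \frac{\lambda}{|A_m|}\int_\Gamma |\nabla(\gamma\psi_m)(e)|^p\, |\nabla(\gamma\psi_m)(e')|^p\, d\gamma.$$
Multiply by $\kappa_j(x_e,x_{e'})$ and sum over $e'$. By \eqref{eq:two} the result is $\lesssim \E S(e) \cdot 2^{l/2}\, 2^{-16j}W$. Summing over the at most $dn$ edges $e$ gives $\lesssim 2^{l}\,2^{-16j}W^2$. The factor $2^{2-2l}$ from the weights now yields \eqref{eq:spread}.

\medskip
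\noindent\emph{Step 3: Fourier transform.}
The Fej\'er kernel provides the majorant
$$ L^{p-1}\one_{|s| \leq L} \leq 2L^{p}\int_\R (1-L|\xi|)_+\, e^{i\xi s}\, d\xi \qquad (s \in \R,\ L>0).$$
Hence $\sup_t X_l(t) \leq 2\int_{|\xi| \leq 1/\epsilon}|Z(\xi)|\,d\xi$, where
$$ Z(\xi) = \sum_{e \in E_n:\ L_l(e) \geq \epsilon} L_l(e)^p\,\big(1-L_l(e)|\xi|\big)_+\, e^{i\xi F(x_e)}.$$
The coefficients depend only on $\phi_l$, and they are deterministic if $l=0$. Integrating out the other fields first, we find
\begin{equation}\label{eq:Z}
\E|Z(\xi)|^2 \leq \E \sum_{e,e' \in E_n} L_l(e)^pL_l(e')^p \prod_{j \neq l} \Big|\E\, e^{i\xi 4^{-j}(\phi_j(x_e)-\phi_j(x_{e'}))}\Big|.
\end{equation}

Fix $|\xi| \leq 1/\epsilon$. Let $j_*$ be the largest $j \in \{0,\dots,j_{\max}\}$ with $4^j\xi_0 \leq |\xi|$, and let $j_*=0$ if there is none. The last bound in \eqref{eq:scales} ensures $1+|\xi| \lesssim 4^{j_*}$. Lemma \ref{lem:field} applies to all $j$ in
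$$\mathcal{J} = \{j \geq 1: j_*/2 \leq j \leq j_*,\ j \neq l\},$$
and $|\mathcal{J}| \geq j_*/2-1$. Either $4\lambda\kappa_j(x_e,x_{e'})>2^{-17}$ for some $j \in \mathcal{J}$, or each factor with $j \in \mathcal{J}$ is at most $2^{-16}$. In both cases the product in \eqref{eq:Z} is
$$ \lesssim 2^{-8j_*} + \sum_{j \in \mathcal{J}} \kappa_j(x_e,x_{e'}).$$
Now \eqref{eq:spread} gives
$$ \E|Z(\xi)|^2 \lesssim 2^{-l}\,2^{-8j_*}\,W^2 \lesssim 2^{-l}(1+|\xi|)^{-4}\,W^2.$$
Taking square roots and integrating in $\xi$ proves \eqref{eq:goal}.

\medskip
Under $(\Ch_\infty)$, run the argument with $p=1$ and the Lipschitz bumps of Lemma \ref{lem:bump}. By \eqref{eq:grad} and \eqref{eq:scales},
$$\|\nabla g\|_\infty \lesssim \sum_{j \geq 0} 4^{-j}\epsilon(m_j) \lesssim \epsilon.$$
So \eqref{eq:thin} for $p=1$ implies \eqref{eq:thin} for every finite $p$. \qed

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}\label{sec:main}

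\begin{proof}[Proof of Theorem \ref{thm:main}]
We first show that (2) implies (1). Let $n \in \N$ and take $f$ with $f_c(j) = \min(1,(2-j/n)_+)$. Only the terms with $r_k<2n$ contribute to $\Rad_p(f)$, and their weights $I(r_k)$ add up to at most $2n+I(2n) \lesssim n$. Hence $\Rad_p(f) \lesssim n\,(I(2n)/n)^p$. Distant translates of a set attaining $\Lambda_1(2n)$ show that $I(2n) \leq 4n\Lambda_1(2n)$. The function $f^*$ has $2n-1$ points in its support and $\|f^*\|_p^p \geq n$. So (2) yields $\Lambda_p(2n-1) \lesssim \Lambda_1(2n)^p$, and $(\Ch_p)$ follows by monotonicity.

Now assume (1). By Lemma \ref{lem:layer} it suffices to find layers that satisfy \eqref{eq:layer} for all exponents in $[1,p]$. By Lemma \ref{lem:easy} we may assume that $G$ is as in \S \ref{sec:profile}.

Enumerate the vertices arbitrarily as $y_0,y_1,\dots$ and write $\epsilon_k = \epsilon(2^k)$. For $k \geq 0$ let $g_k$ be the function of Lemma \ref{lem:thin} for $n=2^k$, translated so that $g_k(y_k)>0$. With $1/0 = \infty$, define
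$$ \rho(x) = \min_{k \geq 0}\Big( k+\frac{1}{g_k(x)} \Big) \in [1,\infty).$$
The sublevel sets of $\rho$ are finite. For each integer $m \geq 1$, cut $[m,m+1)$ into $\lceil 1/\epsilon_m\rceil$ half-open intervals of equal length. This length is at most $\epsilon_m$ and comparable to it. Call all these intervals $J_1,J_2,\dots$ in increasing order, and let $V_l = \rho^{-1}(J_l)$. With $\theta = 2^{-1/(4p)}$, give $J_l \subset [m,m+1)$ the weight
$$w_l = \theta^m|J_l| \asymp \theta^m\epsilon_m.$$

Fix $l$ with $J_l \subset [m,m+1)$. If $m \geq 2$, then $\rho<m$ on $\{g_{m-2}>1/2\}$. Thus $n_l \gtrsim 2^m$, which is also true for $m=1$. Lemma \ref{lem:slow} gives
\begin{equation}\label{eq:vol}
2^m\epsilon_m \lesssim I(n_l).
\end{equation}

Let $e=xy$ span $l$, with $\rho(x) \leq \rho(y)$, and choose $k$ with $\rho(x) = k+1/g_k(x)$. Since $\rho(x)<m+1$, we have $r := m-k \geq 1$ and $g_k(x)>1/(r+1)$. Since $\rho(y) \leq k+1/g_k(y)$, the edge meets the interval
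$$\{1/(s-k): s \in J_l\}$$
under $g_k$. This interval has length at most $\epsilon_m \leq \epsilon_k$.

Next we bound $w(e)$. The first and last indices spanned by $e$ have weight at most $\theta^k\epsilon_k$ each. The remaining ones have total weight at most $\int_{\rho(x)}^{\rho(y)}\theta^{\lfloor s\rfloor}ds$. There are two cases.
\begin{enumerate}
\item If $g_k(y) \geq g_k(x)/2$, then $\rho(y)-\rho(x) \leq 2(r+1)^2|\nabla g_k(e)|$. The integral is $\lesssim \theta^kr^2|\nabla g_k(e)|$.
\item Otherwise $|\nabla g_k(e)| \geq 1/(2r+2)$. The integral is at most $\theta^k/(1-\theta) \lesssim \theta^k r|\nabla g_k(e)|$.
\end{enumerate}
In both cases
$$ \frac{w(e)}{w_l} \lesssim r^2\,\theta^{-r}\,\frac{\epsilon_k}{\epsilon_m}\Big(1+\frac{|\nabla g_k(e)|}{\epsilon_k}\Big).$$

Group the edges according to $k$ and apply \eqref{eq:thin}. Lemma \ref{lem:slow} gives $(\epsilon_k/\epsilon_m)^p \lesssim 2^{r/4}$, and so
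\begin{align*}
\sum_{e \text{ spanning } l}\Big(\frac{w(e)}{w_l}\Big)^{p-1} &\lesssim \sum_{r=1}^{m} \Big(r^2\theta^{-r}\frac{\epsilon_{m-r}}{\epsilon_m}\Big)^{p-1} 2^{m-r}\epsilon_{m-r}\\
&\lesssim 2^m\epsilon_m \sum_{r \geq 1} r^{2p}\,2^{r/4+r/4-r} \lesssim I(n_l).
\end{align*}
The last step is \eqref{eq:vol}. As $w(e) \geq w_l$, this single estimate implies both parts of \eqref{eq:layer} for all exponents in $[1,p]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Again we may assume that $G$ is as in \S \ref{sec:profile}. Under $(\Ch_\infty)$ the functions $g_k$ can be chosen independently of $p$. The layers, and hence the labelling, are then independent of $p$. Only the auxiliary weights $w_l$ change.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Groups of polynomial growth are covered by Lemmas \ref{lem:layer} and \ref{lem:easy}. For the others we check $(\Ch_\infty)$. Bounded $n$ is handled by the indicator of a point.

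The remaining polycyclic and Baumslag-Solitar groups have exponential growth, so $\Lambda_1(n) \gtrsim 1/\log n$ for $n \geq 2$ by \cite{csc}. By \cite{cgp, tessera}, for every $r \geq 1$ they contain a nonempty set $A$ whose $r$-neighborhood has at most $\min(C|A|,e^{Cr})$ elements. Take $\psi = (1-\dist(\cdot,A)/r)_+$ with $r \asymp \log n$.

For $F \wr \Z^k$ with $F$ nontrivial, $\Lambda_1(n) \asymp (\log n)^{-1/k}$ by \cite{erschler}. Let $r$ be a small multiple of $(\log n)^{1/k}$. Take the indicator that all nontrivial lamps lie in $[-2r,2r]^k$, and multiply it by $\min(1,(2-\|z\|_\infty/r)_+)$, where $z$ is the position of the lamplighter. This works for the standard generators. Property $(\PS_p)$ does not depend on the choice of generators.
\end{proof}

\section{Proof of Theorem \ref{thm:inf}}\label{sec:inf}
\begin{proof}
For (1), Lemmas \ref{lem:layer} and \ref{lem:easy} give $(\PS_p)$ for all finite $p$ with one constant. Letting $p \to \infty$ gives $(\PS_\infty)$ for finitely supported $f$. For general $f$, apply this to $(f-t)_+$ and let $t \to 0$.

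For (2), suppose that $G$ is amenable and that $\eta$ satisfies $(\PS_\infty)$ with constant $C$. Fix an integer $R>C$ and $\delta>0$. By amenability there is a finite set whose $R$-neighborhood is larger by a factor of at most $1+\delta$. Use distant translates of it together with boundedly many extra points. For all $n \geq n_0(\delta)$, this gives a set $A$ with exactly $n$ elements whose $R$-neighborhood has at most $(1+2\delta)n$ elements.

The function $f = (1-\dist(\cdot,A)/R)_+$ satisfies $\|\nabla f^*\|_\infty \leq C/R<1$. But $f^*$ equals $1$ on the labels up to $n$, and it vanishes on the labels above $(1+2\delta)n$. So no edge joins these two sets of labels. By induction, the ball of radius $r$ around $\eta(1)$ has at most $(1+2\delta)^rn_0(\delta)$ elements. Since $\delta$ is arbitrary, $G$ has subexponential growth.
\end{proof}

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}
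We use a diagonal product in the style of Brieussel and Zheng \cite{bz}, with the base group $\Z$ replaced by a larger group $B$. At certain scales, any function with small gradient has to separate $x$ from $xh$ for a particular $h \in B$. There are two ways to do so: a sharp cut that is cheap in $L^1$, and a gradual one that is cheap in $L^p$. A good labelling would produce one function with both advantages, and we show that none exists.

Cayley graphs are taken with respect to right multiplication. Implied constants in this section do not depend on the parameters $R$ and $k$ below.

\subsection{Two ways to cut.}
Let $\Z_2$ and $\Z_3$ be the cyclic groups of order $2$ and $3$. Put
$$ H = \Z_2 \wr \Z, \qquad B_0 = \Z_2 \wr H, \qquad B = B_0 \times \Z.$$
We generate $H$ by the shift and the lamp at $0$. We generate $B$ by these two elements, the lamp $\sigma \in B_0$ at the identity of $H$, and the generator $t$ of the last factor.

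For an integer $R \geq 4$ let $L=2^R$ and $m = \lfloor L/R\rfloor$. Let $P \leq H$ be the subgroup of lamp configurations supported in $[0,R-1]$, so that $|P|=L$. The elements $\sigma_z = z\sigma z^{-1}$, $z \in P$, are commuting involutions of word length at most $7R$. Set
$$ w = \prod_{z \in P}\sigma_z, \qquad h = w\,t^m.$$

\begin{lemma}\label{lem:cuts}
There are finite nonempty sets $\Omega',\Omega'' \subset B$ with the following properties.
\begin{enumerate}
\item For $\Omega \in \{\Omega',\Omega''\}$ we have $\Omega \cap \Omega h = \emptyset$, and the last coordinates of any two points of $\Omega$ differ by at most $L$.
\item $|\partial \Omega'| \lesssim |\Omega'|/L$.
\item $\Omega''$ is the support of some $u:B \to [0,1]$ with $\|\nabla u\|_\infty \leq 4/m$ and $|\{u=1\}| \geq |\Omega''|/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Phi \subset H$ consist of the elements with position in $[-L,L]$ and lamps supported in $[-L,L+R]$. Then $\Phi P = \Phi$ and $|\partial \Phi| \lesssim |\Phi|/L$. Let $Y \subset \Phi$ contain exactly one point of each coset $zP \subset \Phi$. Define
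$$ \Omega_0 = \{(\omega,z) \in B_0: z \in \Phi,\ \supp \omega \subset \Phi \setminus Y\}, \qquad \Omega' = \Omega_0 \times \{1,\dots,L\}.$$
Multiplication by $\sigma$ leaves $\Omega_0$ only if $z \in Y$. As $|Y| = |\Phi|/L$, we obtain (2). Multiplication by $w$ switches all lamps in $zP$, one of which lies in $Y$. Hence $\Omega_0 \cap \Omega_0w = \emptyset$.

Since $B_0$ is amenable, it contains a finite nonempty set $\Phi_0$ whose $m$-neighborhood has at most $2|\Phi_0|$ elements. Take
$$u = \Big(1-\frac{4}{m}\dist\big(\cdot\,,\Phi_0 \times [0,m/4]\big)\Big)_+.$$
On its support $\Omega''$ the last coordinate lies in $(-m/4,m/2)$. This gives (1) for $\Omega''$, as well as (3).
\end{proof}

\subsection{The group.}
Choose $R_1<R_2<\dots$ so that the corresponding parameters satisfy $m_{k+1}>L_k$. For $\Omega \in \{\Omega_k',\Omega_k''\}$ we then have
\begin{equation}\label{eq:disjoint}
\Omega \cap \Omega h_j = \emptyset \qquad \text{for all } j \geq k.
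\end{equation}
We choose finite quotients $F_k$ of $\Z_3 * \Z_3$ inductively. Given $F_1,\dots,F_{k-1}$, put
$$ M_k = \max(|\Omega_k'|,|\Omega_k''|), \qquad s_k = M_k\Big(9\prod_{j<k}|F_j|^2\Big)^{M_k}, \qquad n_k = 2L_ks_k.$$
By residual finiteness we can choose $F_k$ so that no nontrivial element of length at most $3n_k$ lies in the kernel of $\Z_3 * \Z_3 \to F_k$.

Let $\Delta \leq \prod_j (F_j \wr B)$ be generated by the diagonal copy of $B$ and two elements $a,b$ of order $3$. In the $j$-th factor, $a$ is the first generator of $F_j$ placed at the identity of $B$, and $b$ is the second generator of $F_j$ placed at $h_j$. We use the generators of $B$ together with $a$ and $b$. Every element of $\Delta$ is uniquely a product $\nu z$, with $z \in B$ and $\nu$ in the kernel of $\Delta \to B$.

Let $\Omega \in \{\Omega_k',\Omega_k''\}$, and let $N_\Omega$ be generated by the elements $zaz^{-1}$ and $zbz^{-1}$ with $z \in \Omega$. By \eqref{eq:disjoint}, in each factor $j \geq k$ these $2|\Omega|$ elements sit at distinct sites. So the image of $N_\Omega$ in the product of all those factors has at most $9^{|\Omega|}$ elements. Its image in a factor $j<k$ has at most $|F_j|^{2|\Omega|}$ elements. Therefore $|N_\Omega||\Omega| \leq s_k$.

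A function $v$ on $B$ supported in $\Omega$ lifts to the function $\nu z \mapsto \one_{N_\Omega}(\nu)v(z)$ on $\Delta$. The lift is invariant under right multiplication by $a$ and $b$, because for instance $\nu za = \nu(zaz^{-1})z$. Lifting $\one_{\Omega_k'}$ and the function $u$ of Lemma \ref{lem:cuts}, we obtain:
\begin{itemize}
\item a nonempty set $X_k \subset \Delta$ with $|X_k| \leq s_k$ and $|\partial X_k| \lesssim |X_k|/L_k$;
\item a nonzero function $U_k:\Delta \to [0,1]$ with $|\supp U_k| \leq s_k$ and $\|\nabla U_k\|_\infty \leq 4/m_k$, which equals $1$ on at least one eighth of its support.
\end{itemize}
The sets $X_k$ show that $\Delta$ is amenable. It has exponential growth because it maps onto $H$. So Theorem \ref{thm:inf} settles the case $p=\infty$.

\subsection{No labelling exists.}
Suppose that a labelling of $\Delta$ satisfies $(\PS_p)$ for some $1<p<\infty$. From now on implied constants may depend on $p$ and on the constant in $(\PS_p)$. Fix a large $k$ and drop it from $R,L,m,w,h$.

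Let $f$ be a sum of distant translates of $U_k$ whose support has size $n \in [n_k/2,n_k]$, and let $g=f^*$. Then $0 \leq g \leq 1$, $|\supp g|=n$ and $\|g\|_1 \geq n/8$. We claim that, with $q = \min(p,2)>1$,
\begin{equation}\label{eq:both}
\|\nabla g\|_1 \lesssim \frac{n}{L}, \qquad \|\nabla g\|_2^2 \lesssim \frac{n}{m^q}.
\end{equation}

For each $i \leq n$, distant translates of $X_k$ together with fewer than $s_k$ extra points form a set of size $i$ with boundary $\lesssim n/L+s_k \lesssim n/L$. Apply $(\PS_p)$ to its indicator. We see that the first $i$ labels also have boundary $\lesssim n/L$. The sets $\{g>s\}$ are of this form, so the coarea formula gives the first bound.

Applying $(\PS_p)$ to $f$ gives $\|\nabla g\|_p^p \lesssim nm^{-p}$. The second bound follows from $|\nabla g| \leq 1$ if $p \leq 2$, and from H\"older's inequality if $p>2$.

For $x \in \Delta$ write $D_r(x) = \|g-g(\cdot\,x)\|_r$. This quantity is subadditive in $x$ and invariant under inversion. It is $\lesssim \|\nabla g\|_r$ when $x$ is a generator.

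Let $b' = h^{-1}bh$. In the $k$-th factor, $a$ and $b'$ are the two generators of $F_k$, both placed at the identity. By the choice of $F_k$, the Cayley graph of $\langle a,b'\rangle$ has the same balls of radius $n_k$ as that of the non-amenable group $\Z_3 * \Z_3$. Splitting a set into connected components for the edges $x \sim xa$ and $x \sim xb'$, we find
$$|X| \lesssim |X \triangle Xa|+|X \triangle Xb'| \qquad \text{for all } X \subset \Delta \text{ with } |X| \leq n_k.$$
Integrating over the level sets of $g$ yields
\begin{equation}\label{eq:sep}
n \lesssim D_1(a)+D_1(b') \lesssim \|\nabla g\|_1+D_1(h) \lesssim m\|\nabla g\|_1+\sqrt{n}\,D_2(w).
\end{equation}
The last step uses $h=wt^m$ and the Cauchy-Schwarz inequality.

To bound $D_2(w)$ we use Enflo's inequality \cite{enflo} in the following form. Right translations by the $\sigma_z$ are commuting self-adjoint involutions of $\ell^2(\Delta)$. On a joint eigenspace where their product is $-1$, at least one of them is $-1$. Hence
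$$ D_2(w)^2 \leq \sum_{z \in P}D_2(\sigma_z)^2 \lesssim LR^2\,\|\nabla g\|_2^2.$$
Insert this and \eqref{eq:both} into \eqref{eq:sep}, and recall that $m \asymp L/R$ and $L=2^R$. We arrive at
$$ 1 \lesssim \frac{m}{L}+\frac{L^{1/2}R}{m^{q/2}} \lesssim \frac{1}{R}+R^2\,2^{-(q-1)R/2}.$$
The right side tends to $0$ as $k \to \infty$. This contradiction proves Theorem \ref{thm:counter}. \qed

\end{document}
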